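\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\sP}{\mathsf P}
\newcommand{\sD}{\mathsf D}

\begin{document}
\title{Complete branching laws of small unitary representations
for $O(p,q)\downarrow O(p',q')\times O(p'',q'')$}
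\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent MSC 2020: Primary 22E46; Secondary 22E45, 43A85, 11F27.

\begin{abstract}
We find the whole branching law, continuous spectrum included, for the
restriction to $O(p',q')\times O(p'',q'')$ of the unitary representations of
$O(p,q)$ attached to minimal elliptic orbits. It is multiplicity-free, and its
continuous part obeys a Parseval-type formula with an explicit density. We also
decompose the minimal representation and the degenerate complementary series,
and extend the first result to $U(p,q)$ and $Sp(p,q)$.
\end{abstract}

\section{Introduction and main results}

This article gives the full irreducible decomposition of the restriction
$\Pi|_{G'}$ in the following setting:
\begin{itemize}
\item $G=O(p,q)$ and $G'=O(p',q')\times O(p'',q'')$, where $p=p'+p''$,
$q=q'+q''$, and $n'=p'+q'$, $n''=p''+q''$ are positive;
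\item $\Pi$ is attached to a minimal elliptic orbit, or is a degenerate
complementary series representation, or is the minimal representation.
\end{itemize}
In the elliptic case, Kobayashi \cite[Thm.~1.1]{K19} classified the discrete
spectrum and proved that it has multiplicity one. He also showed that
continuous spectrum is present exactly when $p'p''\ne0$, but did not
determine it.

As in \cite{K19}, we write $\pi^{p,q}_{\pm,\lambda}$, $\lambda\in A_\pm(p,q)$,
for the discrete series of the hyperboloid $X(p,q)_\pm$. These are the
representations attached to minimal elliptic orbits. We write $I^{p,q}_e(\nu)$,
$e\in\Z/2\Z$, for the degenerate principal series, with unitary axis $i\R$.
Definitions are in Section \ref{sec:hyp}. Put
\[
\cD^{p,q}_\pm:=\bigoplus_{\lambda\in A_\pm(p,q)}\pi^{p,q}_{\pm,\lambda},
\qquad
\cC^{p,q}:=\bigoplus_{e\in\Z/2\Z}\int_{(0,\infty)}^\oplus I^{p,q}_e(it)\,dt,
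\]
with $\cC^{p,q}:=0$ if $pq=0$. One or two primes on a symbol refer to the first
or second factor of $G'$. For a representation $\mathcal H$ of $G'$, let
$\mathcal H^{[e]}$ be the subspace on which $-1\in G'$ acts by $(-1)^e$.
We set $b:=\lambda+1-\frac{p-q}2$, and use the parameter sets of \cite{K19}:
\begin{align*}
\Lambda_{-+}(\lambda)&:=\{(\lambda',\lambda'')\in A'_-\times A''_+:
\lambda''-\lambda'-\lambda-1\in2\N\},\\
\Lambda_{++}(\lambda)&:=\{(\lambda',\lambda'')\in A'_+\times A''_+:
\lambda-\lambda'-\lambda''-1\in2\N\},\\
\Lambda_{+-}(\lambda)&:=\{(\lambda',\lambda'')\in A'_+\times A''_-:
\lambda'-\lambda''-\lambda-1\in2\N\}.
\end{align*}

\begin{theorem}\label{thm:main}
Let $p\ge2$, $q\ge1$ and $\lambda\in A_+(p,q)$. There is a unitary equivalence
\begin{equation}\label{eq:main}
\begin{split}
\pi^{p,q}_{+,\lambda}|_{G'}\simeq{}&
\bigoplus_{\delta\varepsilon\in\{-+,\,++,\,+-\}}\
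\bigoplus_{(\lambda',\lambda'')\in\Lambda_{\delta\varepsilon}(\lambda)}
\pi'_{\delta,\lambda'}\boxtimes\pi''_{\varepsilon,\lambda''}\\
&\oplus\Bigl((\cD'_+\boxtimes\cC'')\oplus(\cC'\boxtimes\cD''_+)
\oplus(\cC'\boxtimes\cC'')\Bigr)^{[b]}.
\end{split}
\end{equation}
In particular, the whole restriction is multiplicity-free, and its continuous
part depends only on $\lambda$ modulo $2$.
\end{theorem}

The first line of \eqref{eq:main} is Kobayashi's theorem, of which we obtain an
independent proof. The second line is the continuous part. A Parseval-type
formula for it, whose density is a quotient of gamma functions, is given in
Theorem \ref{thm:parseval}.

\begin{example}
Let $\Pi=\pi^{p,q}_{+,\lambda}$ be as in Theorem \ref{thm:main}.

{\rm(1)} For $(p'',q'')=(1,0)$,
\[
\Pi|_{G'}\simeq
\bigoplus_{0\le k<\lambda-\frac12}\pi^{p-1,q}_{+,\lambda-k-\frac12}\boxtimes\sgn^k
\ \oplus\ \bigoplus_{k=0,1}\int^\oplus_{(0,\infty)}
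I^{p-1,q}_{b+k}(it)\boxtimes\sgn^k\,dt,
\]
where the first sum is absent if $p=2$.

{\rm(2)} For $(p'',q'')=(1,1)$ there is no discrete spectrum, and
$\Pi|_{G'}\simeq(L^2(X'_+)\boxtimes\cC^{1,1})^{[b]}$.
\end{example}

The method also applies to representations that do not occur in
$L^2(X(p,q)_\pm)$. Put $n=p+q$. The family $\pi^{p,q}_{+,\lambda}$ continues to
$\lambda=0$ for even $n$ and to $\lambda=-\frac12$ for odd $n$
(Section \ref{sec:lift}). The \emph{complementary series} are the
$I^{p,q}_e(\nu)$ with
\begin{equation}\label{eq:compl}
0<\nu<\tfrac12\quad(n\text{ odd}),\qquad
0<\nu<1\quad(n\text{ even},\ e\equiv\tfrac{p-q}2\bmod 2).
\end{equation}

\begin{theorem}\label{thm:sing}
Let $p,q\ge2$, $n\ge5$ and $n',n''\ge2$.
\begin{enumerate}
\item[\rm(1)] Formula \eqref{eq:main} also holds for $\lambda=0$ ($n$ even) and
for $\lambda=-\frac12$ ($n$ odd).
\item[\rm(2)] For every complementary series representation,
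\[
I^{p,q}_e(\nu)|_{G'}\simeq
\Bigl(\bigl((\cD'_+\oplus\cC')\boxtimes(\cD''_-\oplus\cC'')\bigr)\oplus
\bigl((\cD'_-\oplus\cC')\boxtimes(\cD''_+\oplus\cC'')\bigr)\Bigr)^{[e]}.
\]
\end{enumerate}
\end{theorem}

The right-hand side of (2) is the $[e]$-part of
$L^2(X'_+\times X''_-)\oplus L^2(X'_-\times X''_+)$. By Mackey theory it is also
the restriction of the unitary principal series $I^{p,q}_e(it)$. Thus the
branching law does not change along the complementary series. This can fail when
$n'=1$, see Remark \ref{rem:codim}.

\begin{theorem}\label{thm:min}
Let $p,q\ge2$, let $n\ge6$ be even, and let $\varpi^{p,q}$ be the minimal
representation of $G$. If neither factor of $G'$ is $O(1)$ or $O(2)$, then
\begin{align*}
\varpi^{p,q}|_{G'}\simeq{}&
\bigoplus_{\lambda\in A'_+\cap A''_-}\pi'_{+,\lambda}\boxtimes\pi''_{-,\lambda}
\ \oplus\bigoplus_{\lambda\in A'_-\cap A''_+}
\pi'_{-,\lambda}\boxtimes\pi''_{+,\lambda}\\
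&\oplus\bigoplus_{e'+e''\equiv\frac{p-q}2}\int_{(0,\infty)}^\oplus
I'_{e'}(it)\boxtimes I''_{e''}(it)\,dt.
\end{align*}
The last term is absent when a factor of $G'$ is compact.
\end{theorem}

The excluded subgroups are covered by \cite[Thm.~A]{KO}, so the branching law of
$\varpi^{p,q}$ is now known for every $G'$. Finally, Theorem \ref{thm:main} gives
multiplicity-free branching laws for the discrete series of the complex and
quaternionic hyperbolic spaces (Corollary \ref{cor:F}).

The proofs use the oscillator representation of $G\times S$ on $L^2(\R^{p,q})$,
where $S$ is the metaplectic cover of $SL(2,\R)$. Since
$L^2(\R^{p,q})=L^2(\R^{p',q'})\,\widehat\otimes\,L^2(\R^{p'',q''})$, restriction
to $G'$ corresponds to tensor products for $S$. This proves Theorem
\ref{thm:main}. The representations in Theorems \ref{thm:sing} and \ref{thm:min}
do not occur in $L^2(\R^{p,q})$. For them we start from an integral formula for
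the inner product, absorb the inducing representation of $S$ into one of the two
factors, and apply the Plancherel theorem of $S$ to the product.

Apart from \cite{K19}, the closest earlier results known to us are these.
\begin{itemize}
\item For $p'p''=0$, the restriction in Theorem \ref{thm:main} is discrete and was
found by Kobayashi \cite{K93}.
\item For $q=1$, M\"ollers and Oshima \cite{MO} obtained the complete branching
law, with an explicit Plancherel formula.
\item Kobayashi and {\O}rsted \cite{KO} decomposed $\varpi^{p,q}$ when a factor of
$G'$ is compact. In general they constructed the discrete summands of Theorem
\ref{thm:min} with $\lambda>1$. They conjectured that these are almost all of the
discrete spectrum \cite[Introduction and \S9.8]{KO}, and asked about the full
decomposition. Theorem \ref{thm:min} confirms this expectation: only summands
with $\lambda\le1$ have to be added.
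\item Frahm and Labriet \cite{FL} recently decomposed minimal representations of
conformal groups under certain dual pairs. For $O(p,q)$, this is essentially the
case of Theorem \ref{thm:min} in which one factor is $O(2,1)$.
\item {\O}rsted and Speh \cite{OS} used \cite{K19} and the inclusion
$U(p,q)\subset O(2p,2q)$ to study discrete spectra for
$U(p,q)\downarrow U(p-1,q)$. Section \ref{sec:F} uses the same inclusion.
\item He \cite{He} proved an analogue of Theorem \ref{thm:sing}\,(2) for certain
restrictions of complementary series of symplectic groups.
\end{itemize}

The tools are classical. The decomposition of $L^2(\R^{p,q})$ is due to
Rallis--Schiffmann \cite{RS} and Howe \cite{H79}, and the see-saw principle to
Howe and Kudla \cite{Ku}. Mukunda and Radhakrishnan \cite{MR} used the link with
tensor products in the opposite direction. The integral formula for inner
products is Li's \cite{Li}, and its relation to Plancherel measure appears in
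Sakellaridis \cite{Sak}. Tensor products for $SL(2,\R)$ and its covers are
treated in \cite{Re,GK,TO}.

\medskip\noindent{\bf Notation:}\enspace $\N=\{0,1,2,\dots\}$. Direct sums and
tensor products of unitary representations are Hilbert ones. Inner products are
linear in the first variable, and a bar denotes complex conjugation.

\section{Small unitary representations of $O(p,q)$}

\subsection{Hyperboloids and degenerate principal series}\label{sec:hyp}

Let $V=\R^{p,q}\ne0$ with quadratic form $Q$. Put $\rho=\frac n2-1$ and
$X_\pm=X(p,q)_\pm=\{Q=\pm1\}$. We identify $X(p,q)_-$ with $X(q,p)_+$, and write
$\Delta$ for the Laplacian. Set
\[
A_+(p,q):=\begin{cases}
\{\lambda\in\Z+\frac n2:\lambda>0\}&(p\ge2,\ q\ge1),\\
\rho+\N&(p\ge2,\ q=0),\\
\{-\frac12,\frac12\}&(p=1,\ q=0),\\
\emptyset&\text{otherwise.}\end{cases}
\]
For $q\ge1$, $\pi^{p,q}_{+,\lambda}$ is the $\lambda^2$-eigenspace of
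$\rho^2-\Delta$ in $L^2(X_+)$. For $q=0$ it is the space of spherical harmonics of
degree $\lambda-\rho$. Exchanging $p$ and $q$ defines $A_-(p,q)$ and
$\pi^{p,q}_{-,\lambda}$.

For $pq>0$, $I^{p,q}_e(\nu)$ is the representation on functions on
$\{x\ne0:Q(x)=0\}$ that satisfy $f(rx)=\sgn(r)^e|r|^{-\rho-\nu}f(x)$ for
$r\in\R^\times$. It is irreducible if $\nu\notin\rho+\Z$ \cite{HT93}.

\begin{fact}[\cite{St,Ro}; see also {\cite[\S2]{K19}}]\label{fact:hyp}
One has $L^2(X_\pm)\simeq\cD^{p,q}_\pm\oplus\cC^{p,q}$. The operator
$\rho^2-\Delta$ acts by $\lambda^2$ on $\pi^{p,q}_{\pm,\lambda}$ and by $-t^2$ on
$I^{p,q}_e(it)$. The representations $\pi^{p,q}_{\pm,\lambda}$ and
$I^{p,q}_e(it)$, $t>0$, are irreducible and pairwise inequivalent.
\end{fact}

\subsection{The metaplectic group}\label{sec:S}

Let $S$ be the double cover of $SL(2,\R)$, with Iwasawa decomposition $S=TAN$ and
centre $Z$. Choose a basis $H,R,L$ of its complexified Lie algebra such that $iH$
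generates $T$,
\[
[H,R]=2R,\qquad[H,L]=-2L,\qquad[L,R]=H,
\]
and $R$ is adjoint to $L$ in unitary representations. Eigenvalues of $H$ are
called \emph{weights}. The Casimir element is $\Omega=(H-1)^2-4RL$.

The irreducible unitary representations of $S$ are the following \cite{Sal}:
\begin{itemize}
\item the trivial representation $\mathbf 1$;
\item $D^\pm_\lambda$ for $-1<\lambda\in\frac12\Z$, with weights
$\pm(\lambda+1+2\N)$ and $\Omega=\lambda^2$;
\item $P_{\kappa,\nu}$ for $\kappa\in\frac12\Z/2\Z$, with weights $\kappa+2\Z$ and
$\Omega=\nu^2$. Here $\nu\in i\R_{\ge0}\cup\R_{>0}$, and $\nu^2<(m+1)^2$ for all
$m\in\kappa+2\Z$.
\end{itemize}
Each of them is determined by one of its weights together with the value $\nu^2$
of $\Omega$. Each has an orthonormal basis $(v_m)$ indexed by its weights, with
\begin{equation}\label{eq:L}
Lv_m=\tfrac12\sqrt{(m-1)^2-\nu^2}\;v_{m-2}.
\end{equation}
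We have $\overline{D^\pm_\lambda}\simeq D^\mp_\lambda$ and
$\overline{P_{\kappa,\nu}}\simeq P_{-\kappa,\nu}$. For $t>0$, $P_{\kappa,it}$ is
induced from a unitary character of $ZAN$.

The group $AN$ has two infinite-dimensional irreducible unitary representations
$\chi^\pm$. They are realized on $L^2(\R_\pm)$, with $N\simeq\R\ni s$ acting as
multiplication by $e^{is\xi/2}$. With a suitable sign of $H$, the Fourier
transform of the noncompact picture gives \cite{Sal}
\begin{equation}\label{eq:AN}
D^\pm_\lambda|_{AN}\simeq\chi^\pm,\qquad
P_{\kappa,\nu}|_{AN}\simeq\chi^+\oplus\chi^-.
\end{equation}

The Plancherel measure of $S$ has atoms at the $D^\pm_\lambda$ with $\lambda>0$.
Its remaining part is equivalent to $dt$ on each of the four families
$P_{\kappa,it}$. Let $a_r\in A$ lie over $\operatorname{diag}(e^r,e^{-r})$,
$r\ge0$. On $Ta_rT$ the Haar measure has density proportional to $\sinh 2r$. Every
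tempered irreducible $\eta$ satisfies \cite{CHH}
\begin{equation}\label{eq:CHH}
|\langle\eta(g)v_k,v_l\rangle|\le C(1+r)e^{-r}\qquad(g\in Ta_rT),
\end{equation}
with an absolute constant $C$.

\subsection{The oscillator representation}

The oscillator representation $\omega_V$ of $G\times S$ acts on $L^2(V)$. The
group $G$ acts linearly, $N$ acts by $e^{isQ/2}$, and $a_r$ acts by
$\phi\mapsto e^{nr/2}\phi(e^r\,\cdot)$. We use the following standard properties
\cite{H79}, \cite[Ch.~III]{HT92}.
\begin{enumerate}
\item[(a)] $\omega_{V'\oplus V''}\simeq\omega_{V'}\otimes\omega_{V''}$, and
changing the sign of $Q$ conjugates $\omega_V$.
\item[(b)] $\omega_{\R^{p,0}}\simeq\bigoplus_{\lambda\in A_+(p,0)}
\pi^{p,0}_{+,\lambda}\boxtimes D^+_\lambda$.
\item[(c)] On functions of parity $e$, all weights lie in $\frac{p-q}2+e+2\Z$.
\item[(d)] In polar coordinates on $\{\pm Q>0\}\simeq X_\pm\times\R_{>0}$, the
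operator $\Omega$ equals $\rho^2-\Delta$.
\end{enumerate}
Property (d) identifies, up to normalization, the Casimir operators of $G$ and
$S$. It is an identity of self-adjoint operators, since the Schwartz space
$\cS(V)$ is a common core. The formula for $a_r$ gives, for $\phi,\psi\in\cS(V)$,
\begin{equation}\label{eq:decay}
|\langle\omega_V(g)\phi,\psi\rangle|\le e^{-nr/2}\,
\sup_{k\in T}\|\omega_V(k)\phi\|_{L^1}\,\sup_{k\in T}\|\omega_V(k)\psi\|_{L^\infty}
\quad(g\in Ta_rT).
\end{equation}

\subsection{Theta lifts}\label{sec:lift}

Assume $p,q\ge2$ and $n\ge5$. Let $\sigma\in\widehat S$ have weights in
$\frac n2+\Z$. By \eqref{eq:decay}, the Hermitian form
\begin{equation}\label{eq:Li}
(\phi\otimes\bar u,\psi\otimes\bar v):=\int_S\langle\omega_V(g)\phi,\psi\rangle\,
\overline{\langle\sigma(g)u,v\rangle}\,dg
\end{equation}
on $\cS(V)\otimes\bar\sigma$ converges absolutely. It is continuous in the
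Schwartz and Hilbert topologies.

\begin{fact}[Li \cite{Li}]\label{fact:Li}
The form \eqref{eq:Li} is nonzero and positive semidefinite. Its Hausdorff
completion $\Theta_V(\sigma)$ is an irreducible unitary representation of $G$, and
is the Howe correspondent of $\sigma$.
\end{fact}

This construction gives all the representations in Theorems \ref{thm:sing} and
\ref{thm:min}.
\begin{itemize}
\item For even $n$, $\Theta_V(\mathbf 1)\simeq\varpi^{p,q}$ by Zhu--Huang
\cite{ZH}.
\item For $\lambda>0$, $\Theta_V(D^+_\lambda)\simeq\pi^{p,q}_{+,\lambda}$ (apply
Lemma \ref{lem:fusion} below to $\cB=D^+_\lambda$). For $\lambda=0,-\frac12$ we
take this as the definition of $\pi^{p,q}_{+,\lambda}$; compare \cite[\S5]{KO}.
\item Under \eqref{eq:compl},
$\Theta_V(P_{\frac{p-q}2+e,\nu})\simeq I^{p,q}_e(\nu)$.
\end{itemize}
To check the last statement, send $\phi\in\cS(V)$ to the function
\[
(g,x)\longmapsto\int_\R(\omega_V(g)\phi)(rx)\sgn(r)^e|r|^{\rho+\nu-1}dr
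\qquad(g\in S,\ Q(x)=0,\ x\ne0).
\]
In $x$ it belongs to $I^{p,q}_e(\nu)$. In $g$ it is left $N$-invariant, and
transforms under $a_r$ by $e^{(1-\nu)r}$. By (c) we get a nonzero intertwining map
from $\cS(V)$ to the smooth representation
$I^{p,q}_e(\nu)\boxtimes P_{\frac{p-q}2+e,\nu}$. Both factors are irreducible, so
they correspond under Howe duality \cite{H89}.

\section{Tensor products for the metaplectic group}

The weights of a tensor product of two irreducible representations lie in one
class $\kappa+2\Z$. For that class, write
\[
\sP:=\int_{(0,\infty)}^\oplus P_{\kappa,it}\,dt,\qquad
\sD^\pm:=\bigoplus_{\mu>0,\ \pm(\mu+1)\in\kappa+2\Z}D^\pm_\mu .
\]

\begin{proposition}\label{prop:tensor}
The following formulas and their complex conjugates hold.
\begin{enumerate}
\item[\rm(1)] $D^+_\lambda\otimes D^+_\nu\simeq
\bigoplus_{\mu\in\lambda+\nu+1+2\N}D^+_\mu$.
\item[\rm(2)] $D^+_\lambda\otimes D^-_\nu\simeq\sP\oplus
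\bigoplus_{0<\mu\in\lambda-\nu-1-2\N}D^+_\mu\oplus
\bigoplus_{0<\mu\in\nu-\lambda-1-2\N}D^-_\mu$.
\item[\rm(3)] $D^+_\lambda\otimes P_{\kappa_1,\nu}\simeq\sP\oplus\sD^+$, except when
$\lambda=-\frac12$ and $\frac12<\nu<1$. In that case there is one more summand
$P_{\frac12,\nu-\frac12}$.
\item[\rm(4)] $P_{\kappa_2,it}\otimes P_{\kappa_1,\nu}\simeq
\sP\oplus\sP\oplus\sD^+\oplus\sD^-$ for $t>0$.
\end{enumerate}
\end{proposition}

For $SL(2,\R)$ this is contained in Repka's theorem \cite{Re}. The borderline
metaplectic parameters matter here, so we include a proof. For (2) and (3) it
follows the method of Groenevelt--Koelink \cite{GK}.

\begin{proof}
Formula (1) follows by counting weights.

For (2) and (3), let $\tau$ be $D^-_\nu$ or $P_{\kappa_1,\nu}$, and put
$\cT=D^+_\lambda\otimes\tau$. The weight space $\cT_M$ has the orthonormal basis
$x_j=v_{\lambda+1+2j}\otimes v_{M-\lambda-1-2j}$. Here $j\in\N$ runs over the values
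for which the second index is a weight of $\tau$. Let $(y_j)$ be the corresponding
basis of $\cT_{M-2}$, and put
\begin{gather*}
s_1=\tfrac{1-M}2,\qquad s_2=\tfrac{\lambda+1+\nu}2,\qquad
s_3=\tfrac{\lambda+1-\nu}2,\\
\alpha_j=(j+s_1+s_2)(j+s_1+s_3),\qquad\beta_j=j(j+s_2+s_3-1).
\end{gather*}
By \eqref{eq:L},
\begin{equation}\label{eq:Lx}
Lx_j=\sqrt{\beta_j}\,y_{j-1}+\sqrt{\alpha_j}\,y_j .
\end{equation}
We have $\alpha_j>0$ whenever $x_j$ exists, because $\tau$ has no lowest weight.

\emph{Step 1: constituents with a lowest weight.}
The algebraic tensor product of the $T$-finite vectors is dense in the Fr\'echet
space of smooth vectors of $\cT$, by \cite{Po}. Hence the lowest weight vectors in
$\cT_M$ are exactly the square-summable solutions $\sum c_jx_j$ of
\[
c_j\sqrt{\alpha_j}+c_{j+1}\sqrt{\beta_{j+1}}=0,
\]
where $c_j=0$ if $x_j$ does not exist. If $\tau=D^-_\nu$ and $M>\lambda-\nu$, then
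$x_0$ does not exist and the only solution is zero. In all other cases the
solution with $c_0=1$ satisfies
\[
|c_j|^2=\frac{(s_1+s_2)_j\,(s_1+s_3)_j}{j!\,(s_2+s_3)_j}\asymp j^{-M}.
\]
It is square-summable if and only if $M>1$. This gives the stated summands
$D^+_\mu$, with $\mu=M-1$, and shows that $\mathbf 1$ does not occur.

\emph{Step 2: the other constituents.}
Each of these contains all sufficiently negative weights of its class. They are
therefore determined by the spectrum of $\Omega$ on $\cT_M$ for $M\ll0$. For such
$M$ all $x_j$ exist, and the pairwise sums of $s_1,s_2,s_3$ have positive real
part.

By \eqref{eq:Lx}, $RL$ is the Jacobi matrix with diagonal entries
$\alpha_j+\beta_j$ and off-diagonal entries $\sqrt{\alpha_j\beta_{j+1}}$. Thus
$-\Omega/4=RL-s_1^2$ is the Jacobi matrix of the continuous dual Hahn polynomials
$S_j(y;s_1,s_2,s_3)$. Their orthogonality measure is known
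(\cite{Wi}, \cite[\S9.3]{KLS}, \cite{GK}). Up to a constant factor, it is the sum of
\[
\left|\frac{\Gamma(s_1+ix)\Gamma(s_2+ix)\Gamma(s_3+ix)}{\Gamma(2ix)}\right|^2dx
\qquad(y=x^2,\ x>0)
\]
and of positive masses at the points $y=-(s_i+k)^2$ with $k\in\N$ and $s_i+k<0$.
Only $s_3$ can be negative here.

This measure and the spectral measure of $-\Omega/4$ at $x_0$ have the same
moments, and both are supported in $[-s_1^2,\infty)$. The density decays
exponentially in $x$, so the $k$-th moment is $O(C^k(2k)!)$. By Carleman's
criterion for the Stieltjes problem, the two measures agree. Moreover $x_0$ is
cyclic, because polynomials in $\Omega$ applied to $x_0$ give all the $x_j$.

So $\Omega$ has simple spectrum on $\cT_M$. It has Lebesgue spectrum on
$(-\infty,0)$, which contributes $\sP$. Its eigenvalues are the $\mu^2$ with
$0<\mu\in\nu-\lambda-1-2\N$. If $\tau=D^-_\nu$, the representation with weight $M$
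and $\Omega=\mu^2$ is $D^-_\mu$. If $\tau=P_{\kappa_1,\nu}$, an eigenvalue exists
only for $\lambda=-\frac12$ and $\frac12<\nu<1$. Then $\kappa_1=0$, and the
representation is $P_{\frac12,\nu-\frac12}$. This proves (2) and (3).

For (4), choose $\mu_\pm>0$ such that $D^\pm_{\mu_\pm}$ has weights in
$\kappa_1+2\Z$. By \eqref{eq:AN}, $P_{\kappa_1,\nu}$ and
$D^+_{\mu_+}\oplus D^-_{\mu_-}$ have equivalent restrictions to $ZAN$. Write
$P_{\kappa_2,it}=\Ind_{ZAN}^S\zeta$. Then
\[
P_{\kappa_2,it}\otimes P_{\kappa_1,\nu}\simeq
\Ind_{ZAN}^S(\zeta\otimes P_{\kappa_1,\nu}|_{ZAN})\simeq
P_{\kappa_2,it}\otimes(D^+_{\mu_+}\oplus D^-_{\mu_-}).
\]
Now apply (3) and its conjugate.
\end{proof}

\section{Branching laws for minimal elliptic orbits}

\subsection{Decomposition of the oscillator representation}

The next result is essentially that of \cite{RS,H79}. We derive it in our
normalization and for all signatures.

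\begin{proposition}\label{prop:osc}
For every $V=\R^{p,q}\ne0$,
\[
\omega_V\simeq\bigoplus_{\pm}\bigoplus_{\lambda\in A_\pm(p,q)}
\pi^{p,q}_{\pm,\lambda}\boxtimes D^\pm_\lambda\ \oplus\
\bigoplus_e\int_{(0,\infty)}^\oplus
I^{p,q}_e(it)\boxtimes P_{\frac{p-q}2+e,it}\,dt,
\]
where the last term is absent if $pq=0$.
\end{proposition}

\begin{proof}
For $pq=0$ use (a) and (b). Let $pq>0$. By (a) and (b), $\omega_V|_S$ is a sum of
representations $D^+\otimes D^-$. By Proposition \ref{prop:tensor}\,(2) and (c),
there are unitary representations $M^\pm_\lambda$ and $M_e(t)$ of $G$ with
\[
\omega_V\simeq\bigoplus_\pm\bigoplus_{\lambda>0}M^\pm_\lambda\boxtimes D^\pm_\lambda
\ \oplus\ \bigoplus_e\int^\oplus M_e(t)\boxtimes P_{\frac{p-q}2+e,it}\,dt .
\]
On the other hand, polar coordinates give
$\omega_V|_{G\times AN}\simeq\bigoplus_\pm L^2(X_\pm)\boxtimes\chi^\pm$. Comparing
the two by means of \eqref{eq:AN}, we get
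\[
L^2(X_\pm)\simeq\bigoplus_{\lambda>0}M^\pm_\lambda\oplus
\bigoplus_e\int^\oplus M_e(t)\,dt .
\]
By (d), $\rho^2-\Delta$ acts by $\lambda^2$ on $M^\pm_\lambda$ and by $-t^2$ on
$M_e(t)$. By (c), $-1\in G$ acts on $M_e(t)$ by $(-1)^e$. Fact \ref{fact:hyp} and
the uniqueness of spectral decompositions now identify $M^\pm_\lambda$, and
$M_e(t)$ for almost all $t$.
\end{proof}

We abbreviate this as
$\omega_V\simeq\int^\oplus\theta(\sigma)\boxtimes\sigma\,d\sigma$. Here $d\sigma$ is
counting measure on the $D^\pm_\lambda$ and $dt$ on the principal series. We put
$\theta(\sigma)=0$ if $\sigma$ does not occur.

\subsection{Proof of Theorem \ref{thm:main}}

Let $\Pi=\pi^{p,q}_{+,\lambda}$. By Proposition \ref{prop:osc}, $\Pi$ is realized on
\begin{equation}\label{eq:model}
\{f\in L^2(V):Hf=(\lambda+1)f,\ \Omega f=\lambda^2f\}
\simeq\Hom_S(D^+_\lambda,\omega_V).
\end{equation}
Write $V=V'\oplus V''$. By (a) and Proposition \ref{prop:osc},
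\begin{equation}\label{eq:double}
\omega_V|_{G'\times S}\simeq\iint^\oplus\theta'(\sigma')\boxtimes\theta''(\sigma'')
\boxtimes(\sigma'\otimes\sigma'')\,d\sigma'd\sigma''.
\end{equation}
The projection onto \eqref{eq:model} is a joint spectral projection of $H$ and
$\Omega$, so it acts fibrewise in \eqref{eq:double}. Therefore
\[
\Pi|_{G'}\simeq\iint^\oplus m(\sigma',\sigma'')\;
\theta'(\sigma')\boxtimes\theta''(\sigma'')\,d\sigma'd\sigma'',
\]
where $m(\sigma',\sigma''):=\dim\Hom_S(D^+_\lambda,\sigma'\otimes\sigma'')$.

We have $m=0$ unless $\lambda+1$ lies in the weight class of
$\sigma'\otimes\sigma''$. By (c), this condition says that $-1\in G'$ acts on
$\theta'(\sigma')\boxtimes\theta''(\sigma'')$ by $(-1)^b$. Assume it holds. Since
$\lambda>0$, Proposition \ref{prop:tensor} gives $m\le1$, and the following table
shows when $m=1$.
\[
\begin{array}{c|ccc}
&\sigma''=D^+_{\lambda''}&\sigma''=D^-_{\lambda''}&\sigma''\text{ principal}\\\hline
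\sigma'=D^+_{\lambda'}&\lambda-\lambda'-\lambda''-1\in2\N&
\lambda'-\lambda''-\lambda-1\in2\N&\text{always}\\
\sigma'=D^-_{\lambda'}&\lambda''-\lambda'-\lambda-1\in2\N&\text{never}&\text{never}\\
\sigma'\text{ principal}&\text{always}&\text{never}&\text{always}
\end{array}
\]
This is \eqref{eq:main}. By Fact \ref{fact:hyp}, its constituents are irreducible
and pairwise inequivalent. \qed

\subsection{A Parseval-type formula}

We work in the model \eqref{eq:model}, and fix the unitary map \eqref{eq:double}.
Let $Y$ be the set of pairs $y=(\sigma',\sigma'')$ that contribute to the second line
of \eqref{eq:main}, with the measure $dy=d\sigma'd\sigma''$. Write $\nu'=\lambda'$ if
$\sigma'=D^+_{\lambda'}$, and $\nu'=it'$ if $\sigma'=P_{\kappa',it'}$. Define $\nu''$
in the same way.

The set $Y$ is a disjoint union of half-lines and quadrants. On each of them fix
weights $m'$ of $\sigma'$ and $m''$ of $\sigma''$ with $m'+m''=\lambda+1$. Put
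\[
w(y):=\sum_j(-1)^j\sqrt{\gamma_j}\;v_{m'+2j}\otimes v_{m''-2j},\qquad
\gamma_j:=\prod_\pm\frac{\bigl(\frac{1-m''\pm\nu''}2\bigr)_j}
{\bigl(\frac{1+m'\pm\nu'}2\bigr)_j}.
\]
The sum runs over those $j\in\Z$ for which both indices are weights.

\begin{theorem}\label{thm:parseval}
The holographic transform $(\Phi h)(y):=h(y)\otimes w(y)$ is a unitary
$G'$-isomorphism from
$\int_Y^\oplus\theta'(\sigma')\boxtimes\theta''(\sigma'')\,W(y)\,dy$ onto the
continuous part of $\Pi|_{G'}$, where
\[
W(y)=\frac{\Gamma(\lambda)\prod_\pm\Gamma\bigl(\frac{1+m'\pm\nu'}2\bigr)
\Gamma\bigl(\frac{1+m''\pm\nu''}2\bigr)}
{\prod_{\pm,\pm}\Gamma\bigl(\frac{\lambda+1\pm\nu'\pm\nu''}2\bigr)} .
\]
The denominator has four factors. In particular,
$\|\Phi h\|^2_{L^2(V)}=\int_Y\|h(y)\|^2W(y)\,dy$.
\end{theorem}

\begin{proof}
For $y\in Y$, the lowest weight vectors of weight $\lambda+1$ in
$\sigma'\otimes\sigma''$ form a line. By \eqref{eq:L}, their coefficients satisfy
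\[
c_{j+1}\sqrt{(2j+1+m')^2-\nu'^2}=-c_j\sqrt{(2j+1-m'')^2-\nu''^2}.
\]
So the line is spanned by $w(y)$, and it remains to show that $\|w(y)\|^2=W(y)$.

If one of the two indices is not a weight, then $\gamma_j=0$. Hence
$\|w(y)\|^2=\sum_{j\in\Z}\gamma_j$. Dougall's bilateral sum
\cite[Thm.~2.8.2]{AAR} reads
\[
\sum_{j\in\Z}\frac{(x_1)_j(x_2)_j}{(z_1)_j(z_2)_j}=
\frac{\Gamma(z_1+z_2-x_1-x_2-1)\prod_i\Gamma(z_i)\Gamma(1-x_i)}
{\prod_{i,k}\Gamma(z_i-x_k)}.
\]
It holds when $\operatorname{Re}(z_1+z_2-x_1-x_2)>1$ and no $z_i$ or $1-x_i$ lies in
$-\N$. Take $x_{1,2}=\frac{1-m''\pm\nu''}2$ and $z_{1,2}=\frac{1+m'\pm\nu'}2$. Then
$z_1+z_2-x_1-x_2-1=\lambda>0$. Each $z_i$ and $1-x_i$ is positive or non-real. The
sum is therefore $W(y)$.
\end{proof}

The holographic operators of \cite{K19} for the discrete part act between
functions on hyperboloids. We do not compute the kernel of $\Phi$ in that model.

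\section{Branching laws beyond the discrete series}

\subsection{A Plancherel lemma}

Call a unitary representation $\cB$ of $S$ \emph{regular} if
$\cB\simeq\int^\oplus\cB(\eta)\otimes\eta\,d\eta$, where $d\eta$ is the Plancherel
measure and the multiplicity spaces $\cB(\eta)$ may vanish. By Proposition
\ref{prop:osc}, $\omega_V$ is regular unless $V$ is definite of dimension at most
$2$. For a regular $\omega_V$, the measure $d\sigma$ may thus be replaced by
$d\eta$. A subscript $T$ denotes the subspace of $T$-finite vectors.

\begin{lemma}\label{lem:fusion}
Let $V''$ have dimension at least $3$. Let $\cB$ be a unitary representation of
$G_1\times S$ that is regular for $S$, where $G_1$ is a Lie group. Let $\cB_0$ be a
dense $G_1$-stable subspace spanned by weight vectors. Then the form \eqref{eq:Li},
with $(V'',\cB)$ in place of $(V,\sigma)$, converges absolutely on
$\cS(V'')_T\otimes\overline{\cB_0}$ and is positive semidefinite. Its Hausdorff
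completion is the representation
\[
\Theta''(\cB):=\int^\oplus\overline{\cB(\eta)}\boxtimes\theta''(\eta)\,d\eta
\]
of $G_1\times O(V'')$.
\end{lemma}

\begin{proof}
A vector $\phi\in L^2(V'')$ of weight $k$ is a field $\phi(\eta)\otimes v_k$. Here
$\phi(\eta)\in\theta''(\eta)$, and $\phi(\eta)=0$ if $k$ is not a weight of $\eta$.
The same notation applies to $\cB$. For Schwartz vectors $\phi,\psi$ of weights
$k,l$, put
\[
F(g):=\langle\omega_{V''}(g)\phi,\psi\rangle=
\int\langle\phi(\eta),\psi(\eta)\rangle\langle\eta(g)v_k,v_l\rangle\,d\eta .
\]
By \eqref{eq:decay}, $F=O(e^{-3r/2})$. So $F\in L^2(S)$, and $|F|$ is integrable
against the bound \eqref{eq:CHH}.

We use the following form of Plancherel inversion \cite[Ch.~4]{Fu}: if the inverse
Fourier transform of an integrable trace class field is in $L^2(S)$, then its
Fourier transform is that field. This gives, for almost all $\eta$ having the
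weights $k_1,l_1$,
\begin{equation}\label{eq:inv}
\int_SF(g)\overline{\langle\eta(g)v_{k_1},v_{l_1}\rangle}\,dg=
\delta_{kk_1}\delta_{ll_1}\langle\phi(\eta),\psi(\eta)\rangle .
\end{equation}

Let $u,v\in\cB$ have weights $k_1,l_1$, and expand $\langle\cB(g)u,v\rangle$ over
$\eta$. By \eqref{eq:CHH} and the Cauchy--Schwarz inequality, Fubini's theorem
applies. Then \eqref{eq:inv} yields
\[
(\phi\otimes\bar u,\psi\otimes\bar v)=\delta_{kk_1}\delta_{ll_1}
\int\langle\phi(\eta),\psi(\eta)\rangle\,
\overline{\langle u(\eta),v(\eta)\rangle}\,d\eta .
\]
Hence
$J(\phi\otimes\bar u)(\eta):=\delta_{kk_1}\,\overline{u(\eta)}\otimes\phi(\eta)$
defines an equivariant map to $\Theta''(\cB)$ that preserves the forms.

It remains to show that the image of $J$ is dense. By \eqref{eq:inv} with
$\psi=\phi$ and \eqref{eq:CHH}, $\|\phi(\eta)\|$ is essentially bounded. So
$J(\phi\otimes\bar u)$ is continuous in $u$, and the closure of the image contains
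it for every weight vector $u\in\cB$.

Let $E$ be orthogonal to the image. Multiplying $u$ by bounded functions of $\eta$
shows that $E(\eta)\perp\overline{u(\eta)}\otimes\phi(\eta)$ almost everywhere,
whenever $u$ and $\phi$ have the same weight $k$. Let $u$ and $\phi$ run through
countable dense subsets of the weight spaces. Their values span $\cB(\eta)$ and
$\theta''(\eta)$ topologically, for almost all $\eta$ having the weight $k$. Since
there are only countably many $k$, we get $E=0$.
\end{proof}

\begin{proposition}\label{prop:seesaw}
Let $V=V'\oplus V''$ and $\sigma$ be as in Section \ref{sec:lift}, with $n''\ge3$.
If $\overline{\omega_{V'}}\otimes\sigma$ is regular, then
$\Theta_V(\sigma)|_{G'}\simeq\Theta''(\overline{\omega_{V'}}\otimes\sigma)$.
\end{proposition}

\begin{proof}
The space $\cS(V')_T\otimes\cS(V'')_T$ contains the Hermite functions, so it is
dense in $\cS(V)$. The form \eqref{eq:Li} is continuous. Hence the $G'$-stable space
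$\cS(V')_T\otimes\cS(V'')_T\otimes\overline{\sigma_T}$ has dense image in
$\Theta_V(\sigma)$. On this space \eqref{eq:Li} is the form of Lemma
\ref{lem:fusion}, for $G_1=O(V')$, $\cB=\overline{\omega_{V'}}\otimes\sigma$ and
$\cB_0=\overline{\cS(V')_T}\otimes\sigma_T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sing}}

The statements are symmetric in $V'$ and $V''$. Since $n\ge5$, we may assume
$n''\ge3$. Let $\sigma=D^+_\lambda$ in (1), and $\sigma=P_{\frac{p-q}2+e,\nu}$ in (2).
By Proposition \ref{prop:osc},
\[
\overline{\omega_{V'}}\otimes\sigma\simeq
\int^\oplus\overline{\theta'(\sigma')}\boxtimes(\overline{\sigma'}\otimes\sigma)\,d\sigma'.
\]
As $n'\ge2$, every $D^\pm_{\lambda'}$ that occurs here has $\lambda'\ge0$. Proposition
\ref{prop:tensor} then gives the following table for $\overline{\sigma'}\otimes\sigma$.
\[
\begin{array}{c|c|c}
\sigma'&\sigma=D^+_\lambda&\sigma=P_{\frac{p-q}2+e,\nu}\\\hline
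D^+_{\lambda'}&\displaystyle\sP\oplus
\bigoplus_{0<\mu\in\lambda-\lambda'-1-2\N}D^+_\mu\oplus
\bigoplus_{0<\mu\in\lambda'-\lambda-1-2\N}D^-_\mu&\sP\oplus\sD^-\\[3ex]
D^-_{\lambda'}&\displaystyle\bigoplus_{\mu\in\lambda+\lambda'+1+2\N}D^+_\mu
&\sP\oplus\sD^+\\[3ex]
P_{\kappa',it}&\sP\oplus\sD^+&\sP\oplus\sP\oplus\sD^+\oplus\sD^-
\end{array}
\]
All entries are regular; in the second row, note that $\lambda+\lambda'+1>0$.

The entries of the last row do not depend on $t$. We denote them by $\cU_{e'}$,
where $\kappa'=\frac{p'-q'}2+e'$. The equivalences can be chosen measurably in $t$
\cite[\S8.1]{Di}. Hence $\overline{\omega_{V'}}\otimes\sigma$ is regular, and
Proposition \ref{prop:seesaw} gives
\[
\Theta_V(\sigma)|_{G'}\simeq
\bigoplus_\pm\bigoplus_{\lambda'\in A'_\pm}\pi'_{\pm,\lambda'}\boxtimes
\Theta''(D^\mp_{\lambda'}\otimes\sigma)\ \oplus\
\bigoplus_{e'}\Bigl(\int^\oplus I'_{e'}(it)\,dt\Bigr)\boxtimes\Theta''(\cU_{e'}).
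\]
The second sum is absent if $V'$ is definite.

By Proposition \ref{prop:osc}, $\Theta''(D^\pm_\mu)$ is $\pi''_{\pm,\mu}$ if
$\mu\in A''_\pm$, and zero otherwise. Likewise, $\Theta''(\sP)$ and $\Theta''(\sD^\pm)$
are the parts of $\cC''$ and $\cD''_\pm$ of one parity $e''$. By (c), this parity is
the one with $e'+e''\equiv b$ in case (1), and $e'+e''\equiv e$ in case (2). Here
$e'$ denotes the parity of $\theta'(\sigma')$.

In case (1), the three rows therefore contribute, in order:
\begin{itemize}
\item $(\cD'_+\boxtimes\cC'')^{[b]}$ and the summands indexed by
$\Lambda_{++}(\lambda)$ and $\Lambda_{+-}(\lambda)$;
\item the summands indexed by $\Lambda_{-+}(\lambda)$;
\item $(\cC'\boxtimes(\cC''\oplus\cD''_+))^{[b]}$.
\end{itemize}
In case (2), they contribute the $[e]$-parts of
\[
\cD'_+\boxtimes(\cC''\oplus\cD''_-),\qquad
\cD'_-\boxtimes(\cC''\oplus\cD''_+),\qquad
\cC'\boxtimes(\cC''\oplus\cC''\oplus\cD''_+\oplus\cD''_-).
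\]
Adding them up gives the two formulas. \qed

\subsection{Proof of Theorem \ref{thm:min}}

We may again assume $n''\ge3$. By hypothesis $V'$ is not definite of dimension at
most $2$, so $\overline{\omega_{V'}}$ is regular. Its multiplicity space at $\eta$ is
$\overline{\theta'(\bar\eta)}$. Proposition \ref{prop:seesaw} with $\sigma=\mathbf 1$
gives
\[
\varpi^{p,q}|_{G'}\simeq\int^\oplus\theta'(\bar\eta)\boxtimes\theta''(\eta)\,d\eta .
\]
The atoms $\eta=D^\mp_\lambda$ contribute
$\pi'_{\pm,\lambda}\boxtimes\pi''_{\mp,\lambda}$ for $\lambda\in A'_\pm\cap A''_\mp$.
The family $\eta=P_{\kappa,it}$ contributes $I'_{e'}(it)\boxtimes I''_{e''}(it)$, where
\[
-\kappa\equiv\tfrac{p'-q'}2+e',\qquad\kappa\equiv\tfrac{p''-q''}2+e''\pmod 2 .
\]
Such a $\kappa$ exists if and only if $e'+e''\equiv\frac{p-q}2\pmod2$, and it is then
unique. \qed

\begin{remark}\label{rem:codim}
Let $n'=1$ in Theorem \ref{thm:sing}. By Proposition \ref{prop:tensor}, the table in
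its proof remains correct and regular, except in two cases. In each of them
$\overline{\omega_{V'}}\otimes\sigma$ has exactly one non-regular summand
$\mathbf 1\boxtimes\eta$:
\begin{itemize}
\item $V'=\R^{0,1}$ and $\sigma=D^+_{-1/2}$, with $\eta=D^+_0$;
\item $V'=\R^{1,0}$ or $\R^{0,1}$ and $\sigma=P_{0,\nu}$ with $\nu>\frac12$, with
$\eta=P_{-\frac12,\nu-\frac12}$ or $P_{\frac12,\nu-\frac12}$ respectively.
\end{itemize}
Outside these cases Theorem \ref{thm:sing} holds unchanged. In these cases, suppose
$p'',q''\ge2$ and $n''\ge5$. The form \eqref{eq:Li} splits orthogonally along the
summand $\eta$. So the branching law acquires exactly one more term,
$\mathbf 1\boxtimes\Theta_{V''}(\eta)$, which is irreducible by Fact \ref{fact:Li}.
\end{remark}

\section{Further branching laws: $U(p,q)$ and $Sp(p,q)$}\label{sec:F}

Let $\F=\mathbb C$ or $\mathbb H$, and put $d=\dim_\R\F$. The group $U(p,q;\F)$ lies
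in $O(dp,dq)$, and commutes with the group $U=U(1;\F)$ of unit scalars. For a unitary
representation $\pi$ of $O(dp,dq)$ and $\tau\in\widehat U$, put
$\pi[\tau]:=\Hom_U(\tau,\pi)$. This is a unitary representation of $U(p,q;\F)$.

For $\pi=\pi^{dp,dq}_{+,\lambda}$, the space $\pi[\tau]$ consists of square-integrable
sections of a homogeneous vector bundle over the hyperbolic space
\[
X(dp,dq)_+/U\simeq U(p,q;\F)\big/\bigl(U(1;\F)\times U(p-1,q;\F)\bigr).
\]
The bundle is trivial when $\tau$ is trivial.

\begin{corollary}\label{cor:F}
Let $p,q\ge1$, $\lambda\in A_+(dp,dq)$ and $\tau\in\widehat U$. Then
$\pi^{dp,dq}_{+,\lambda}[\tau]$ is irreducible or zero, and its restriction to
$U(p',q';\F)\times U(p'',q'';\F)$ is multiplicity-free. The irreducible decomposition
is obtained from \eqref{eq:main} for $(dp',dq',dp'',dq'')$ by replacing each
constituent $\pi'\boxtimes\pi''$ with
\[
\bigoplus_{\tau',\tau''\in\widehat U,\ \tau\subset\tau'\otimes\tau''}
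\pi'[\tau']\boxtimes\pi''[\tau''],
\]
and omitting the zero terms.
\end{corollary}

\begin{proof}
Consider the dual pairs $(U(p,q),U(1,1))$ and $(Sp(p,q),O^*(4))$. In both, the second
member is the image of $SL(2,\R)\times U$. By Howe's theorem \cite[Thm.~6.1]{H89}, the
two members of a reductive dual pair generate mutual commutants in the oscillator
representation. So $U(p,q;\F)$ generates the commutant of $S\times U$ on
\[
L^2(\F^{p,q})\simeq\bigoplus_\tau\int^\oplus
\theta(\sigma)[\tau]\boxtimes(\sigma\boxtimes\tau)\,d\sigma .
\]
It follows that, off a null set, the nonzero $\theta(\sigma)[\tau]$ are irreducible and
pairwise inequivalent. Since $D^+_\lambda$ is an atom, this proves the first assertion.
The same argument applies to $\F^{p',q'}$ and $\F^{p'',q''}$.

The group $U$ embeds diagonally in $O(dp',dq')\times O(dp'',dq'')$, so we may apply
$\Hom_U(\tau,\cdot)$ to \eqref{eq:main}. Then $\pi'[\tau']\boxtimes\pi''[\tau'']$ occurs
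with multiplicity $\dim\Hom_U(\tau,\tau'\otimes\tau'')$. For $U=U(1)$ and $U=Sp(1)$ this
number is at most one.
\end{proof}

Since $U$ lies in the maximal compact subgroup $O(dp')\times O(dq')$, the $K$-type
formulas of \cite{HT93} decide which $\pi'[\tau']$ vanish, and likewise for
$\pi''[\tau'']$.

\begin{thebibliography}{99}
\small
\bibitem{AAR} G.~Andrews, R.~Askey, R.~Roy, \emph{Special Functions}, Cambridge Univ.
Press, 1999.
\bibitem{CHH} M.~Cowling, U.~Haagerup, R.~Howe, Almost $L^2$ matrix coefficients,
J. Reine Angew. Math. 387 (1988), 97--110.
\bibitem{Di} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.
\bibitem{FL} J.~Frahm, Q.~Labriet, Exceptional theta correspondences via Plancherel
formulas for rank one symmetric spaces, arXiv:2603.11401.
\bibitem{Fu} H.~F\"uhr, \emph{Abstract Harmonic Analysis of Continuous Wavelet
Transforms}, Lecture Notes in Math. 1863, Springer, 2005.
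\bibitem{GK} W.~Groenevelt, E.~Koelink, Meixner functions and polynomials related to Lie
algebra representations, J. Phys. A 35 (2002), 65--85.
\bibitem{He} H.~He, Restrictions of certain degenerate principal series of the universal
covering of the symplectic group, arXiv:math/0609430.
\bibitem{H79} R.~Howe, On some results of Strichartz and of Rallis and Schiffman,
J. Funct. Anal. 32 (1979), 297--303.
\bibitem{H89} R.~Howe, Transcending classical invariant theory, J. Amer. Math. Soc. 2
(1989), 535--552.
\bibitem{HT92} R.~Howe, E.-C.~Tan, \emph{Non-Abelian Harmonic Analysis}, Springer, 1992.
\bibitem{HT93} R.~Howe, E.-C.~Tan, Homogeneous functions on light cones, Bull. Amer.
Math. Soc. 28 (1993), 1--74.
\bibitem{K93} T.~Kobayashi, The restriction of $A_{\mathfrak q}(\lambda)$ to reductive
subgroups, Proc. Japan Acad. 69 (1993), 262--267.
\bibitem{K19} T.~Kobayashi, Branching laws of unitary representations associated to
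minimal elliptic orbits for indefinite orthogonal group $O(p,q)$, arXiv:1907.07994.
\bibitem{KO} T.~Kobayashi, B.~{\O}rsted, Analysis on the minimal representation of
$O(p,q)$, II. Branching laws, Adv. Math. 180 (2003), 513--550; arXiv:math/0111085.
\bibitem{KLS} R.~Koekoek, P.~Lesky, R.~Swarttouw, \emph{Hypergeometric Orthogonal
Polynomials and Their $q$-Analogues}, Springer, 2010.
\bibitem{Ku} S.~Kudla, Seesaw dual reductive pairs, Progr. Math. 46 (1984), 244--268.
\bibitem{Li} J.-S.~Li, Singular unitary representations of classical groups, Invent.
Math. 97 (1989), 237--255.
\bibitem{MO} J.~M\"ollers, Y.~Oshima, Restriction of most degenerate representations of
$O(1,N)$ with respect to symmetric pairs, J. Math. Sci. Univ. Tokyo 22 (2015), 279--338.
\bibitem{MR} N.~Mukunda, B.~Radhakrishnan, Clebsch--Gordan problem and coefficients for
the three-dimensional Lorentz group in a continuous basis, I--IV, J. Math. Phys. 15
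(1974).
\bibitem{OS} B.~{\O}rsted, B.~Speh, Some branching laws for symmetric spaces,
arXiv:2209.10755.
\bibitem{Po} N.~S.~Poulsen, On $C^\infty$-vectors and intertwining bilinear forms for
representations of Lie groups, J. Funct. Anal. 9 (1972), 87--120.
\bibitem{RS} S.~Rallis, G.~Schiffmann, Weil representation I. Intertwining distributions
and discrete spectrum, Mem. Amer. Math. Soc. 231 (1980).
\bibitem{Re} J.~Repka, Tensor products of unitary representations of $SL_2(\R)$, Amer. J.
Math. 100 (1978), 747--774.
\bibitem{Ro} W.~Rossmann, Analysis on real hyperbolic spaces, J. Funct. Anal. 30 (1978),
448--477.
\bibitem{Sak} Y.~Sakellaridis, Plancherel decomposition of Howe duality and Euler
factorization of automorphic functionals, arXiv:1610.06202.
\bibitem{Sal} P.~J.~Sally, Analytic continuation of the irreducible unitary
representations of the universal covering group of $SL(2,\R)$, Mem. Amer. Math. Soc. 69
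(1967).
\bibitem{St} R.~Strichartz, Harmonic analysis on hyperboloids, J. Funct. Anal. 12 (1973),
341--383.
\bibitem{TO} G.~Tomasini, B.~{\O}rsted, Unitary representations of the universal cover of
$SU(1,1)$ and tensor products, arXiv:1102.0374.
\bibitem{Wi} J.~A.~Wilson, Some hypergeometric orthogonal polynomials, SIAM J. Math.
Anal. 11 (1980), 690--701.
\bibitem{ZH} C.-B.~Zhu, J.-S.~Huang, On certain small representations of indefinite
orthogonal groups, Represent. Theory 1 (1997), 190--206.
\end{thebibliography}
\end{document}
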